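\documentclass[12pt]{article}
\usepackage[cm]{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\numberwithin{table}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Of}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\thr}{\vartheta}
\newcommand{\dist}{\mathrm{d}}
\newcommand{\ball}{\mathsf{b}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Ev}{\mathcal{E}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\vol}{vol}

\title{Near Optimal Reliable Spanners for General Metric Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

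\begin{document}
\maketitle

\begin{abstract}
A spanner is $\thr$-reliable if, after an adversary deletes any set $B$ of its vertices, all but $\thr|B|$ of the survivors are still connected by short paths. We show that, for fixed $\thr$, every $n$-point metric has such a spanner with stretch $\Of(t)$ and $n^{1+1/t}\log^{\Of(1)}n$ edges. The previous bound had stretch $\Of(t^2)$ and depended on the spread of the metric. The new tradeoff is optimal up to the constant in the stretch and the logarithmic factors, and it answers questions of Har-Peled, Mendel and Ol\'ah, and of Filtser and Le.

We also study the constant. For fixed $k\ge2$, and $\thr^{-\Of(1)}n^{1+1/k+o(1)}$ edges, stretch $4k-3+\eps$ is sufficient and stretch $2k+1$ is necessary. Thus the classical stretch $2k-1$ is out of reach at this size, and for $k=2$ the threshold is $5$.
\end{abstract}

\section{Introduction}

Consider a metric space $(P,\dist)$ with $n$ points, and a graph $G$ on $P$ in which an edge $uv$ has length $\dist(u,v)$. If the shortest path distance satisfies $\dist_G(u,v)\le t\cdot\dist(u,v)$ for all $u,v\in P$, then $G$ is a \emph{$t$-spanner}, and $t$ is its \emph{stretch} \cite{PS89}. Every metric has a $(2k-1)$-spanner with $\Of(n^{1+1/k})$ edges \cite{ADDJS93}, which is best possible under the girth conjecture of Erd\H{o}s.

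\paragraph{Fault tolerant spanners.}
One can ask that the stretch be maintained after any $f$ vertices are deleted. For fixed $k$, this raises the size to $\Of(f^{1-1/k}n^{1+1/k})$ \cite{BDPV18}. Since all the degrees have to exceed $f$, a sparse graph can only tolerate small failures in this sense.

\paragraph{Reliable spanners.}
Bose et al.\ \cite{BDMS13} suggested allowing failures of any size, and giving up on a few survivors in return. In a \emph{$\thr$-reliable $t$-spanner} $G$, every attack $B\subseteq P$ is contained in a set $B^+$ of size at most $(1+\thr)|B|$, such that all the pairs outside $B^+$ have stretch at most $t$ in $G\setminus B$. The attack may depend on $G$. This is the \emph{adaptive} (or deterministic) model, and all our results are in this model. In the weaker \emph{oblivious} model, $G$ is random, $B$ is independent of it, and $|B^+|$ is bounded in expectation.

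\paragraph{Previous work.}
Reliable $(1+\eps)$-spanners of near linear size exist in low-dimensional Euclidean spaces \cite{BHO19} and in doubling spaces \cite{FL22}. General metrics were studied by Har-Peled, Mendel and Ol\'ah \cite{HMO23}. In the adaptive model, they obtained stretch $\Of(t^2)$ with $\Of(\thr^{-1}t\,n^{1+1/t}\log^2\Phi)$ edges, where the \emph{spread} $\Phi$ is the ratio of the largest to the smallest distance. For the uniform metric, they proved that stretch $t$ requires $\Omega(n^{1+1/t})$ edges, and that $\Of(\thr^{-2}n^{1+1/t})$ edges suffice for stretch $2t-1$. They asked for the right tradeoff in general metrics, and whether the spread can be eliminated.

Subsequent progress on general metrics was in the oblivious model, where Filtser and Le \cite{FL22} obtained stretch $8k+\eps$ with $\widetilde{\Of}(\thr^{-1}\eps^{-2}n^{1+1/k})$ edges. See \cite{Fil23,FGN24,ES26} for further oblivious constructions. Filtser and Le list the adaptive case as a major open question, and we know of no earlier improvement on the $\Of(t^2)$ bound.

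\paragraph{Covers.}
The construction of \cite{HMO23} covers each pair of points by a cluster whose diameter is $\Of(t)$ times their distance, and places an expander on every cluster. A path in this expander has $\Of(t)$ edges, and each of them may be as long as the diameter. The lower bounds of \cite{HMO23} show that neither factor of $t$ can be removed by itself. To do better, most edges of the path must be much shorter than the diameter of the cluster.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|l|}
\hline
metric & stretch & size & ref\\
\hline\hline
General & $\Of(t^2)$ & $\Of(\thr^{-1}t\,n^{1+1/t}\log^2\Phi)$ & \cite{HMO23}\\
& $\Of(t/\eps)$ & $\Of(\thr^{-1-\eps}n^{1+1/t}\log^{10}n)$ & Theorem~\ref{thm:main}\\
& $(1+\eps)(4k-3)$ & $C_{k,\thr}\,\eps^{-1}n^{1+1/k}\log^3n$ & Theorem~\ref{thm:small}\\
& $<2k+1$ & $\ge n^{1+1/(k-1)-o(1)}$, for some $\thr=n^{-o(1)}$ & Theorem~\ref{thm:lower}\\
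\hline
Uniform & $k$ & $\Omega(n^{1+1/k})$ & \cite{HMO23}\\
& $2k-1$ & $\Of(\thr^{-2}n^{1+1/k})$ & \cite{HMO23}\\
& $k$ & $C_{k,\thr}\,n^{1+1/k}\log n$ & Corollary~\ref{cor:uniform}\\
\hline
\end{tabular}
\caption{Old and new bounds for $\thr$-reliable spanners against an adaptive adversary. Here $t\ge1$ and $k\ge2$ are integers, $\eps\in(0,1]$, and $C_{k,\thr}=(k/\thr)^{\Of(3^k)}$.}
\label{tbl:results}
\end{table}

\section*{Our results}

Our main result, Theorem~\ref{thm:main}, is that for all $t\in\mathbb N$, $\thr\in(0,1)$ and $\eps\in(0,1]$, every $n$-point metric has a $\thr$-reliable spanner with
\[
\text{stretch }\ \Of(t/\eps)\qquad\text{and}\qquad \Of\bigl(\thr^{-1-\eps}\,n^{1+1/t}\log^{10}n\bigr)\ \text{ edges}.
\]
The hidden constants are absolute, and the spread plays no role. For fixed $\eps$ and $\thr$, this matches the lower bound of \cite{HMO23}, up to the constant in the stretch and the logarithmic factors in the size. Table~\ref{tbl:results} lists all the bounds.

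\paragraph{Spanners for dispersed sets.}
Informally, a cluster is \emph{dispersed} if it carries a random walk with short steps that escapes from every small subset. We sample \emph{short} edges from this walk, and \emph{long} edges uniformly. After an attack, the short edges join the survivors into large pieces, and almost any two pieces are connected through a third one, as in a three stage Clos network \cite{Clo53}. Thus a path inside the cluster needs only two long edges. See Section~\ref{sec:dispersed}.

\paragraph{Covers.}
In Section~\ref{sec:covers} we show that every metric has a cover of small depth by dispersed clusters. A cluster is found by maximizing the adjacency form of a graph over an $\ell_p$ ball, with $p$ slightly below $2$. Reweighting the edges by the maximizer makes the random walk hypercontractive, and such walks are well known to expand small sets \cite{AG76}. The maximization is a fractional version of passing to an $\alpha$-maximal subgraph in the sense of Tomon \cite{Tom24}. Related in spirit are the router decompositions of Chuzhoy and Parter \cite{CP25}, which provide paths of length polynomial in $k$ with edge congestion $n^{\Of(1/k)}$.

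\paragraph{Small stretch.}
The constant in Theorem~\ref{thm:main} is large. For fixed $k$, a different construction gives stretch $(1+\eps)(4k-3)$ with $\widetilde{\Of}(n^{1+1/k})$ edges and polynomial dependence on $1/\thr$. This is less than half the stretch of the oblivious spanner of \cite{FL22}. Its paths have at most $k$ edges, so for fixed $k$ and $\thr$ it also closes the gap for the uniform metric, up to a factor of $\log n$. In the other direction, we use Ruzsa--Szemer\'edi graphs to show that stretch $2k+1$ is necessary if the size is to be polynomial in $1/\thr$. This bound does not rely on the girth conjecture. See Section~\ref{sec:small}.

\paragraph{Efficient construction.}
For fixed $k$, the spanner of Theorem~\ref{thm:small} is computed by a randomized polynomial time algorithm. Theorem~\ref{thm:main} is an existence result, since we do not know how to solve the maximization problem efficiently.

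\section{Preliminaries}
\label{sec:prelims}

Throughout, $(P,\dist)$ is a metric space with $n\ge2$ points, $\log$ is to base $2$, and $\lambda=4\ln n$.

\subsection{Metric spaces}

We write $\ball(z,r)=\{x\in P:\dist(x,z)\le r\}$. The \emph{$r$-components} of $P$ are the connected components of the graph formed by the pairs at distance at most $r$. Taken over all $r$, they form a laminar family.

Fix $\eps\in(0,1]$. A \emph{scale} is a number $r=(1+\eps)^i$ with $i\in\mathbb Z$. The \emph{scale of a pair} $u\neq v$ is the smallest scale $r\ge\dist(u,v)$. For every scale $r$ and every $r$-component $Y$, fix a largest $\frac{r}{2n}$-component contained in $Y$, and call it the \emph{heavy part} of $Y$. The other points of $Y$ are \emph{light} at scale $r$. The following standard doubling argument is what removes the spread from our bounds.

\begin{lemma}
\label{lem:light}
\begin{enumerate}[label=(\roman*),nosep]
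\item A heavy part at scale $r$ has diameter less than $r/2$.
\item The points of a pair of scale $r$ lie in the same $r$-component, and at least one of them is light at scale $r$.
\item Every point is light at $\Of(\eps^{-1}\log^2n)$ scales.
\end{enumerate}
\end{lemma}
\begin{proof}
A heavy part has diameter at most $(n-1)\frac r{2n}$, and a pair of scale $r$ has distance in $(r/2,r]$. This gives (i) and (ii). If $x$ is light at scale $r$, then its $r$-component is at least twice as large as its $\frac r{2n}$-component. Let $b=\lceil\log_{1+\eps}2n\rceil$. Among the scales whose exponents are in one residue class modulo $b$, the point $x$ is therefore light at most $\log n$ times.
\end{proof}

\subsection{Reliable spanners}

The edges of all our graphs are weighted by $\dist$. We denote by $G|_V$ the subgraph induced on $V$, and by $G\setminus B$ the result of deleting the vertices of $B$.

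\begin{definition}
Let $\thr\in(0,1)$ and $t\ge1$. A graph $G$ on $P$ is a \emph{$\thr$-reliable $t$-spanner} if every $B\subseteq P$ has a superset $B^+$, with $|B^+|\le(1+\thr)|B|$, such that
\[
\dist_{G\setminus B}(u,v)\le t\cdot\dist(u,v)\qquad\text{for all }u,v\in P\setminus B^+ .
\]
\end{definition}

\subsection{Miscellaneous}

For a matrix $Q$ and sets of indices $S,T$, let $Q(S,T)=\sum_{x\in S,\,y\in T}Q(x,y)$. If $Q$ is symmetric, stochastic and positive semidefinite, then by the Cauchy--Schwarz inequality,
\begin{equation}
\label{eq:cs}
Q(S,T)^2\le Q(S,S)\,Q(T,T)\le Q(S,S)\,|T|.
\end{equation}
For $0\le z\le m\le n$ with $m\ge1$, we use the estimates
\begin{equation}
\label{eq:binom}
\binom mz\le n^{\min(z,m-z)}\qquad\text{and}\qquad\min(z,m-z)\le\frac{2z(m-z)}m .
\end{equation}

\section{Reliable spanners for dispersed sets}
\label{sec:dispersed}

\begin{definition}
\label{def:dispersed}
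Let $\eta\in(0,1)$ and $R>0$. A set $A\subseteq P$ of size $m\ge1$ is \emph{$(\eta,R)$-dispersed} if $\diam(A)\le R$, and there is a symmetric, stochastic, positive semidefinite matrix $Q$, indexed by $A$, such that:
\begin{enumerate}[label=(P\arabic*),nosep,leftmargin=4em]
\item\label{p:1} $Q(S,S)\le\eta|S|$, for every $S\subseteq A$ with $|S|\le\sqrt{\eta m}$.
\item\label{p:2} $\dist(x,y)\ln m\le R\ln(1/\eta)$, whenever $Q(x,y)>0$.
\end{enumerate}
\end{definition}

\begin{remark}
\label{rem:uniform}
The \emph{uniform} matrix, with all entries $1/m$, always satisfies \ref{p:1}. Indeed, if $|S|\le\sqrt{\eta m}$ then $|S|\le|S|^2\le\eta m$, so $|S|^2/m\le\eta|S|$.
\end{remark}

For the rest of this section, fix $\psi\in(0,1)$ and $c\in(0,1]$, and set
\[
D=(400/\psi)^c,\qquad \eta=\frac{\psi}{400D}=(\psi/400)^{1+c},\qquad N=\lceil\lambda/\eta\rceil .
\]
Let $A$ be an $(\eta,R)$-dispersed set of size $m$, with matrix $Q$. Put $s=\sqrt{\eta m}$ and $h=\lceil\log_Dm\rceil$.

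\subsection{The short edges}

\paragraph{Construction.}
Every $x\in A$ draws $N$ \emph{arcs} $(x,y)$, independently, with $y$ distributed according to $Q(x,\cdot)$. Let $e(S,T)$ be the number of arcs from $S$ to $T$, counted with multiplicity.

\begin{lemma}
\label{lem:sample}
With positive probability, for all $S,T\subseteq A$,
\begin{align}
e(S,T)/N&\le 2Q(S,T)+\eta(|S|+|T|),\label{eq:up}\\
Q(S,T)&\le 2e(S,T)/N+2\eta(|S|+|T|).\label{eq:down}
\end{align}
\end{lemma}
\begin{proof}
We may assume that $S$ and $T$ are nonempty. The variable $X=e(S,T)$ is a sum of independent indicators, with mean $\mu=NQ(S,T)$. Hence $\EE[\exp(X)]\le\exp(2\mu)$ and $\EE[\exp(-X)]\le\exp(-\mu/2)$. Let $a=\lambda(|S|+|T|)$. By Markov's inequality, each of the events $X>2\mu+a$ and $X<\mu/2-a$ has probability at most $\exp(-a)$. The sum over all $S$ and $T$ is at most $2(\sum_{i\ge1}n^{-3i})^2<1$. It remains to note that $\lambda\le\eta N$.
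\end{proof}

Fix such a choice of arcs, and let $F$ be the underlying undirected graph. Its edges are the \emph{short} edges. By \ref{p:2}, and since $\diam(A)\le R$, the length $\rho$ of any short edge satisfies
\begin{equation}
\label{eq:length}
h\rho\le\rho+\frac{\rho\ln m}{\ln D}\le R+R\,\frac{\ln(1/\eta)}{\ln D}=R+R\,\frac{1+c}c\le\frac{3R}c .
\end{equation}

\paragraph{Analysis.}
Given an attack $B\subseteq A$, start with $V=A\setminus B$. As long as some point of $V$ is incident to fewer than $\psi N/50$ arcs with both ends in $V$, remove it from $V$. The final set $V$ is the \emph{core} of $A\setminus B$. The removed points play the role of the shadow in \cite{BHO19,HMO23}. Here, we bound their number using positive semidefiniteness, rather than a spectral gap.

\begin{lemma}
\label{lem:core}
The core satisfies $|A\setminus V|\le(1+\psi)|B|$.
\end{lemma}
\begin{proof}
Assume otherwise, and let $L$ be the set of removed points, so $|B|<|L|/\psi$. Charge every arc from $L$ to $A\setminus B$ to the endpoint that was removed first. Each point of $L$ is charged fewer than $\psi N/50$ times. Therefore
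\[
e(L,L)\le\frac{\psi}{50}N|L|\qquad\text{and}\qquad e(L,B)\ge\frac{49}{50}N|L|.
\]
Recall that $\eta\le\psi/400$. By \eqref{eq:down}, $Q(L,L)\le(\psi/25+4\eta)|L|\le\psi|L|/20$. By \eqref{eq:up}, $2Q(L,B)\ge(49/50-2\eta/\psi)|L|\ge2|L|/3$. Now \eqref{eq:cs} gives
\[
|L|^2/9\le Q(L,B)^2\le\psi|L||B|/20<|L|^2/20,
\]
a contradiction.
\end{proof}

A nonempty set $V\subseteq A$ is \emph{thick} if, for each $v\in V$, at least $s$ points are within $h$ hops of $v$ in $F|_V$.

\begin{lemma}
\label{lem:thick}
The core is either empty or thick.
\end{lemma}
\begin{proof}
Let $S$ be a nonempty subset of the core $V$, and let $T$ consist of $S$ and its neighbors in $F|_V$. Every point of $S$ is incident to at least $\psi N/50$ arcs inside $T$, so $e(T,T)\ge\psi N|S|/100$. If $|T|\le s$, then \eqref{eq:up} and \ref{p:1} give $e(T,T)\le4\eta N|T|$, and thus $|T|\ge\psi|S|/(400\eta)=D|S|$. By induction, at least $\min(D^j,s)$ points are within $j$ hops of any point of $V$. Finally, $D^h\ge m\ge s$.
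\end{proof}

\subsection{The long edges}

\paragraph{Construction.}
For every thick set $V$, fix a partition of $V$ into \emph{pieces}, as follows. Take a maximal family of disjoint $h$-hop balls in $F|_V$. Any other point of $V$ is within $2h$ hops of one of their centers, and we add it to the corresponding ball. Each piece has at least $s$ points, and any two of them are within $4h$ hops in $F|_V$.

Next, select each ordered pair of $A\times A$ independently, with probability $1-\exp(-N/m)$. The selected pairs are the \emph{long} edges. An ordered pair of pieces $(C,C')$, possibly with $C=C'$, is \emph{unlinked} if no pair of $C\times C'$ is selected.

\begin{lemma}
\label{lem:long}
With positive probability, there are at most $4mN$ long edges, and every thick set $V$ satisfies
\begin{equation}
\label{eq:unlinked}
\sum_{(C,C')\text{ unlinked}}|C||C'|\le8\eta\,|V|\,(m-|V|).
\end{equation}
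\end{lemma}
\begin{proof}
The bound on the number of edges fails with probability at most $1/4$. Fix a thick set $V$, and let $a=\min(|V|,m-|V|)$. Give the pair $(C,C')$ weight $w=N|C||C'|/m$, and observe that $w\ge N\eta\ge\lambda$. This pair is unlinked with probability $\exp(-w)$, independently of the other pairs. Let $W$ be the total weight of the unlinked pairs. There are at most $n^2$ pairs, so
\[
\EE[\exp(W/2)]\le\prod_{(C,C')}\bigl(1+\exp(-w/2)\bigr)\le(1+n^{-2})^{n^2}\le3.
\]
Hence $\PP[W>4\lambda a]\le3n^{-8a}$. At most $2n^a$ sets share a value of $a$, so the sum of these probabilities over all thick $V\ne A$ is at most $6\sum_{a\ge1}n^{-7a}<1/4$. For $V=A$, we have $\PP[W>0]\le n^2\exp(-\lambda)\le1/4$.

Thus, with positive probability, the bound on the number of edges holds and $W\le4\lambda a$ for all thick sets. The left side of \eqref{eq:unlinked} is then $Wm/N\le4\eta am$, and \eqref{eq:binom} completes the proof.
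\end{proof}

Fix such a choice, and let $H$ be the graph formed by the short and the long edges.

\begin{lemma}
\label{lem:router}
For every $B\subseteq A$, there is a set $Z$, with $B\subseteq Z\subseteq A$ and $|Z|\le(1+2\psi)|B|$, such that $\dist_{H\setminus B}(x,y)\le38R/c$ for all $x,y\in A\setminus Z$.
\end{lemma}
\begin{proof}
Let $V$ be the core. If it is empty, then $Z=A$ works, by Lemma~\ref{lem:core}. Otherwise, $V$ is thick. For $x,z\in V$, say that $x$ \emph{misses} $z$ if the ordered pair of their pieces is unlinked. A point is \emph{poor} if it misses at least $|V|/2$ points. By \eqref{eq:unlinked} and Lemma~\ref{lem:core}, the number of poor points is at most $16\eta(m-|V|)\le32\eta|B|\le\psi|B|$. Let $Z$ consist of $A\setminus V$ and the poor points.

For any $x,y\in A\setminus Z$, there is a point $z\in V$ that neither of them misses. So the piece of $z$ meets a long edge from the piece of $x$, and a long edge from the piece of $y$. This yields a path from $x$ to $y$ inside $V$, with at most $12h$ short edges and two long ones. By \eqref{eq:length}, its length is at most $36R/c+2R$.
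\end{proof}

\subsection{Attaching additional points}

Let $A'\subseteq P$ be an arbitrary set of \emph{clients}. It may intersect $A$, and it may be much larger than $A$. Each client picks $N$ points of $A$, independently and uniformly, and is connected to them. A set $Z\subseteq A$ \emph{blocks} a client if it contains all its picks.

\begin{lemma}
\label{lem:clients}
With positive probability, every $Z\subseteq A$ with $|Z|\le m/(1+\psi)$ blocks at most $\psi|Z|$ clients.
\end{lemma}
\begin{proof}
The empty set blocks no client. Fix a size $1\le z\le m/(1+\psi)$, and let $a=\lfloor\psi z\rfloor+1$ and $\beta=1-z/m\ge\psi/2$. By \eqref{eq:binom}, the number of ways to choose a set $Z$ of size $z$, together with $a$ clients, is at most
\[
n^{2z\beta+a}\le n^{4a\beta/\psi}=\exp(\lambda a\beta/\psi).
\]
All these clients are blocked with probability $(1-\beta)^{Na}\le\exp(-3\lambda a\beta/\psi)$. The product of the two bounds is at most $\exp(-\lambda)=n^{-4}$, and there are at most $n$ values of $z$.
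\end{proof}

\begin{theorem}
\label{thm:hub}
Let $\psi\in(0,1)$, $c\in(0,1]$ and $\eta=(\psi/400)^{1+c}$. Let $A$ be $(\eta,R)$-dispersed, and let $A'\subseteq P$. There is a graph $G$ on $A\cup A'$, with $\Of(\eta^{-1}|A\cup A'|\log n)$ edges, that has the following property. For every $B\subseteq P$, there is a set $X$ of size at most $5\psi|B\cap A|$, such that all $u\in A'$ and $v\in A$ outside $B\cup X$ satisfy
\[
\dist_{G\setminus B}(u,v)\le\dist(u,v)+39R/c .
\]
\end{theorem}
\begin{proof}
Add the edges of Lemma~\ref{lem:clients} to $H$. The total number of edges is at most $5mN+|A'|N$. Let $Z$ be the set that Lemma~\ref{lem:router} provides for $B\cap A$. Then $|Z\setminus B|\le2\psi|B\cap A|$ and $\psi|Z|\le3\psi|B\cap A|$.

If $|Z|>m/(1+\psi)$, then $|A\setminus Z|<\psi|Z|$, and we take $X=A\setminus B$. Otherwise, let $X$ consist of $Z\setminus B$ and the clients blocked by $Z$. In this case, $u$ has a pick $x\in A\setminus Z$, and $\dist(u,x)\le\dist(u,v)+R$. Lemma~\ref{lem:router} connects $x$ to $v$.
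\end{proof}

\section{Covers by dispersed sets}
\label{sec:covers}

In this section, $k\ge2$ is an integer, and
\begin{equation}
\label{eq:eta}
\tau=\frac1{32\log n},\qquad\xi=\frac{\tau}{8n^{8/k}},\qquad0<\eta\le\min\bigl(\tau,n^{-1/k}\bigr).
\end{equation}

\subsection{Finding one cluster}

\begin{lemma}
\label{lem:extract}
Let $\Gamma$ be a graph on $P$ with at least one edge, whose edges have length at most $r$. There are nonempty sets $A$ and $A'$ of non-isolated vertices, such that:
\begin{enumerate}[label=(\roman*),nosep]
\item Every $x\in A$ has at least $\xi\deg(x)$ neighbors in $A'$, and every $x\in A'$ has at least $\xi\deg(x)$ neighbors in $A$.
\item The set $A$ is $(\eta,42kr)$-dispersed.
\end{enumerate}
\end{lemma}

The proof takes up the rest of this subsection.

\subsubsection{A hypercontractive walk}

We begin with the usual ball growing argument \cite{AP90}. Let $\vol(S)=\sum_{x\in S}\deg(x)$, and let $U_j$ be the $j$-hop ball in $\Gamma$ around some non-isolated vertex. Since $\vol(U_0)\ge1$ and $\vol(U_k)\le n^2$, there is a $j<k$ with $\vol(U_{j+1})\le n^{2/k}\vol(U_j)$. Put $U=U_{j+1}$, and let $E$ be the set of ordered pairs of adjacent vertices of $U$. Then
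\[
\diam(U)\le2kr\qquad\text{and}\qquad|E|\ge\vol(U_j)\ge n^{-2/k}\vol(U).
\]

Let $p=2k/(k+1)$, so that $1<p<2$. Choose $f,g:U\to[0,\infty)$ that maximize
\[
\Lambda=\sum_{(x,y)\in E}f(x)g(y),\qquad\text{subject to}\qquad\sum_{x\in U}\deg(x)f(x)^p=\sum_{y\in U}\deg(y)g(y)^p=1 .
\]
The constraints imply that $f,g\le1$. Comparing with the constant functions, we get
\begin{equation}
\label{eq:Lambda}
\Lambda\ge|E|/\vol(U)^{1+1/k}\ge n^{-4/k}.
\end{equation}
Since $f$ is optimal for $g$, the equality case of H\"older's inequality shows that
\[
\sum_{y:(x,y)\in E}g(y)=\Lambda\deg(x)f(x)^{p-1}\qquad\text{for all }x\in U.
\]
The same holds with $f$ and $g$ exchanged. Let $(x_0,x_1)$ be a random pair that equals $(x,y)\in E$ with probability $f(x)g(y)/\Lambda$. By the above, its marginals are
\begin{equation}
\label{eq:marginals}
\pi(x):=\PP[x_0=x]=\deg(x)f(x)^p\qquad\text{and}\qquad\PP[x_1=y]=\deg(y)g(y)^p .
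\end{equation}
Extend this pair to a Markov chain $x_0,x_1,x_2,\dots$, in which $(x_{2i},x_{2i+1})$ and $(x_{2i+2},x_{2i+1})$ are distributed as $(x_0,x_1)$, for all $i$. The chain moves along edges of $\Gamma$. For a random variable $X$, write $\|X\|_q=\EE[|X|^q]^{1/q}$.

\begin{claim}
\label{clm:hyper}
Let $1\le\ell\le k$ and $S\subseteq U$, and let $\varphi_S(y)=\PP[x_0\in S\mid x_\ell=y]$. Then $\EE[\varphi_S(x_\ell)^2]\le\pi(S)^{1+\ell/(2k)}$.
\end{claim}
\begin{proof}
Let $b_0,b_1$ be nonnegative functions on $U$. The maximality of $\Lambda$, applied to $fb_0$ and $gb_1$, together with \eqref{eq:marginals}, gives
\[
\EE[b_0(x_0)b_1(x_1)]\le\|b_0(x_0)\|_p\,\|b_1(x_1)\|_p .
\]
The exponent conjugate to $p$ is $\sigma p$, where $\sigma=\frac{k+1}{k-1}\ge\exp(2/k)$. By duality, for every $i$ and every nonnegative function $X$ of $x_{i+1}$, we have $\|\EE[X\mid x_i]\|_{\sigma p}\le\|X\|_p$. For $q\ge p$, apply this to $X^{q/p}$. By Jensen's inequality,
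\[
\bigl\|\EE[X\mid x_i]\bigr\|_{\sigma q}^{q/p}\le\bigl\|\EE[X^{q/p}\mid x_i]\bigr\|_{\sigma p}\le\|X^{q/p}\|_p=\|X\|_q^{q/p}.
\]
Now take $X=\varphi_S(x_\ell)$. Using the last inequality $\ell$ times, starting with $q=2$, the Markov property yields $\|\EE[X\mid x_0]\|_{2\sigma^\ell}\le\|X\|_2$. By H\"older's inequality,
\[
\|X\|_2^2=\EE\bigl[\mathbf 1_{x_0\in S}\,X\bigr]=\EE\bigl[\mathbf 1_{x_0\in S}\,\EE[X\mid x_0]\bigr]\le\pi(S)^{1-1/(2\sigma^\ell)}\|X\|_2 .
\]
Hence $\|X\|_2^2\le\pi(S)^{2-\sigma^{-\ell}}$. The claim follows, as $1-\sigma^{-\ell}\ge1-\exp(-2\ell/k)\ge\ell/(2k)$ for $\ell\le k$.
\end{proof}

\subsubsection{Making the weights nearly uniform}

For a pair $(x,y)$ in the support of $(x_0,x_1)$, define
\[
\alpha_0=\deg(x)\,\PP[x_1=y\mid x_0=x]=\frac{g(y)}{\Lambda f(x)^{p-1}},\qquad
\alpha_1=\deg(y)\,\PP[x_0=x\mid x_1=y]=\frac{f(x)}{\Lambda g(y)^{p-1}} .
\]
The pair is \emph{flat} if $\alpha_0,\alpha_1\le8n^{8/k}$. By \eqref{eq:Lambda}, we have $\alpha_0\alpha_1=(f(x)g(y))^{2-p}/\Lambda^2\le n^{8/k}$. So a pair that is not flat has $\alpha_0<1/8$ or $\alpha_1<1/8$. Given $x_0=x$, the first event involves at most $\deg(x)$ values of $x_1$, each of probability less than $1/(8\deg(x))$. The second event is symmetric. Thus $(x_0,x_1)$ is flat with probability at least $3/4$.

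In addition, $\pi(x_0)\ge1/(4n)$ with probability at least $3/4$. The range $[1/(4n),1]$ is covered by at most $\log n+3\le4\log n$ intervals of the form $(a,2a]$, with $a\le1/2$. Hence, for one of them,
\[
\PP\bigl[(x_0,x_1)\text{ is flat, and }a<\pi(x_0)\le2a\bigr]\ge\frac1{8\log n}=4\tau .
\]
Fix this $a$, and set
\[
\ell=\left\lceil\frac{20k\ln(1/\eta)}{\ln(1/a)}\right\rceil .
\]

Initially, let $A=\{x\in U:a<\pi(x)\le2a\}$, and let $A'$ and $Y$ be the supports of $x_1$ and $x_\ell$, respectively. For the current sets, let $\Ev$ be the event that $(x_0,x_1)$ is flat, $x_0\in A$, $x_1\in A'$ and $x_\ell\in Y$. We want that
\begin{equation}
\label{eq:clean}
\PP[\Ev\mid x_0=x]\ge\tau,\qquad\PP[\Ev\mid x_1=x']\ge\tau,\qquad\PP[\Ev\mid x_\ell=y]\ge\tau,
\end{equation}
for all $x\in A$, $x'\in A'$ and $y\in Y$. As long as some element violates its condition, delete it from its set. The deletions from any one of the three sets reduce $\PP[\Ev]$ by at most $\tau$ in total. Therefore the process stops with nonempty sets that satisfy \eqref{eq:clean}.

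For $x\in A$, a flat pair $(x,y)$ has probability at most $8n^{8/k}/\deg(x)$, conditioned on $x_0=x$. By \eqref{eq:clean}, $x$ has at least $\xi\deg(x)$ neighbors in $A'$. The argument for $A'$ is the same, and this proves part (i) of Lemma~\ref{lem:extract}.

\subsubsection{The cluster is dispersed}

Let $m=|A|$. We have $\diam(A)\le2kr$ and $m\le\min(n,1/a)$. By \eqref{eq:eta},
\[
2\ell r\ln m\le2r\bigl(\ln n+20k\ln(1/\eta)\bigr)\le42kr\ln(1/\eta).
\]
So it is enough to find a matrix, as in Definition~\ref{def:dispersed}, that satisfies \ref{p:1} and is supported on pairs at distance at most $2\ell r$. If $\ell>k$, then the uniform matrix qualifies, by Remark~\ref{rem:uniform}.

Assume that $\ell\le k$. For $x\in A$, $S\subseteq A$ and $y\in Y$, let
\[
\kappa_x(y)=\PP[x_\ell=y\mid x_0=x,\ x_\ell\in Y]\qquad\text{and}\qquad\kappa_S(y)=\sum_{x\in S}\kappa_x(y).
\]
Since $a<\pi\le2a$ on $A$, the first and the third parts of \eqref{eq:clean} imply, respectively, that
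\[
\kappa_S(y)\le\frac{\varphi_S(y)\,\PP[x_\ell=y]}{\tau a}\qquad\text{and}\qquad\kappa_A(y)\ge\frac{\tau\,\PP[x_\ell=y]}{2a}>0 .
\]
Define
\[
Q(x,x')=\sum_{y\in Y}\frac{\kappa_x(y)\,\kappa_{x'}(y)}{\kappa_A(y)} .
\]
This is a nonnegative Gram matrix, and its rows sum to one. If $Q(x,x')>0$, then $x$ and $x'$ are within $\ell$ hops of a common vertex in $\Gamma$, so $\dist(x,x')\le2\ell r$.

Consider $S\subseteq A$ with $|S|\le\sqrt{\eta m}$. Then $\pi(S)\le2a|S|\le2\sqrt{\eta a}\le\sqrt a$. By Claim~\ref{clm:hyper} and the choice of $\ell$,
\[
Q(S,S)=\sum_{y\in Y}\frac{\kappa_S(y)^2}{\kappa_A(y)}
\le\frac{2}{\tau^3a}\,\pi(S)^{1+\ell/(2k)}
\le\frac{4}{\tau^3}\,a^{\ell/(4k)}|S|
\le\frac{4\eta^5}{\tau^3}|S|\le\eta|S|,
\]
as $\eta\le\tau\le1/32$. This establishes \ref{p:1}, and completes the proof of Lemma~\ref{lem:extract}.\qed

\subsection{Covering all the pairs}

A \emph{hub} is a pair $(A,A')$ of subsets of $P$, where $A$ is its cluster and $A'$ is its set of clients. It \emph{covers} a pair of points if one of them is in $A$ and the other is in $A'$. The \emph{depth} of a family of hubs is the maximum, over $x\in P$, of the number of hubs with $x\in A\cup A'$.

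\begin{lemma}
\label{lem:scale}
Let $\Gamma$ be a graph on $P$ whose edges have length at most $r$. There is a family of hubs, of depth $\Of(n^{8/k}\log^2n)$, that covers all the edges of $\Gamma$, involves only non-isolated vertices, and has $(\eta,42kr)$-dispersed clusters.
\end{lemma}
\begin{proof}
Take the hub $(A,A')$ of Lemma~\ref{lem:extract}, delete the edges it covers, and repeat until no edge is left. Whenever a vertex is in $A\cup A'$, its degree is positive, and it drops to at most $1-\xi$ times its value. This happens at most $1+\xi^{-1}\ln n$ times.
\end{proof}

\begin{theorem}
\label{thm:cover}
There is an absolute constant $C\ge1$, such that the following holds for all $k\ge2$ and all $\eta$ satisfying \eqref{eq:eta}. There is a family of hubs, of depth at most $Cn^{8/k}\log^4n$, in which every pair $u\ne v$ is covered by a hub whose cluster is $\bigl(\eta,84k\,\dist(u,v)\bigr)$-dispersed.
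\end{theorem}
\begin{proof}
Use the scales $r=2^i$. For each scale $r$, apply Lemma~\ref{lem:scale} to the graph of all the pairs of scale $r$ whose two points are light at this scale. Such a pair has $r<2\dist(u,v)$, so it is covered as required. By Lemma~\ref{lem:light}(iii), the total depth of these hubs is $\Of(n^{8/k}\log^4n)$.

For the other pairs, order $P$ so that every $r$-component, for every $r>0$, is an interval. This is possible by laminarity. Build a balanced binary tree over this order, and call the intervals of its nodes \emph{canonical}. A point lies in $\Of(\log n)$ canonical intervals, and every interval is the union of $\Of(\log n)$ of them. Create one hub for each canonical interval, with this interval as its cluster. Whenever a point $u$ is light at a scale $r$, decompose the heavy part of its $r$-component into $\Of(\log n)$ canonical intervals, and make $u$ a client of each of them. These hubs have depth $\Of(\log^3n)$.

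By Lemma~\ref{lem:light}(ii), a remaining pair of scale $r$ consists of a light point $u$, and a point $v$ in the heavy part of the $r$-component of $u$. So $u$ is a client of a canonical interval $I\ni v$, with $\diam(I)<r/2<\dist(u,v)$. Since $\ln|I|\le\ln n\le k\ln(1/\eta)$, the uniform matrix shows that $I$ is $(\eta,k\,\dist(u,v))$-dispersed.
\end{proof}

\section{From covers to reliable spanners}
\label{sec:main}

\begin{theorem}
\label{thm:main}
Let $(P,\dist)$ be an $n$-point metric space, and let $t\in\mathbb N$, $\thr\in(0,1)$ and $\eps\in(0,1]$. Then $P$ has a $\thr$-reliable $\Of(t/\eps)$-spanner with $\Of\bigl(\thr^{-1-\eps}n^{1+1/t}\log^{10}n\bigr)$ edges.
\end{theorem}
\begin{proof}
With the constant $C$ of Theorem~\ref{thm:cover}, set
\[
k=18t,\qquad c=\eps/4,\qquad\Delta=Cn^{8/k}\log^4n,\qquad\psi=\frac{\thr}{5\Delta},\qquad\eta=(\psi/400)^{1+c}.
\]
As $\eta\le1/(2000\Delta)$, condition \eqref{eq:eta} holds. Take the hubs of Theorem~\ref{thm:cover}, assign every pair of points to a hub that covers it as stated there, and discard the hubs with no assigned pair. Apply Theorem~\ref{thm:hub} to each hub, with $R$ equal to $84k$ times the smallest distance assigned to it. Let $G$ be the union of the resulting graphs. Since $c\le1/4$, its number of edges is
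\[
\Of\bigl(\eta^{-1}\Delta\,n\log n\bigr)=\Of\bigl(\thr^{-1-c}\Delta^{9/4}\,n\log n\bigr)=\Of\bigl(\thr^{-1-\eps}n^{1+1/t}\log^{10}n\bigr).
\]

Given an attack $B$, let $B^+$ be the union of $B$ and the sets $X$ of all the hubs. Then
\[
|B^+\setminus B|\le5\psi\sum_{(A,A')}|B\cap A|\le5\psi\Delta|B|=\thr|B|.
\]
For any two points $u,v\notin B^+$, the graph of their hub contains a path between them that avoids $B$, of length at most $(1+39\cdot84k/c)\,\dist(u,v)=\Of(t/\eps)\,\dist(u,v)$.
\end{proof}

\begin{corollary}
Every $n$-point metric space has:
\begin{enumerate}[label=(\Alph*),nosep]
\item A $\thr$-reliable $\Of(t)$-spanner with $\Of(n^{1+1/t})$ edges, if $\thr^{-2}\log^{10}n\le n^{1/(2t)}$.
\item A $\thr$-reliable $\Of(\log n/\log\log n)$-spanner with $\Of(\thr^{-2}n\log^{11}n)$ edges.
\end{enumerate}
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:main} with $\eps=1$, and with $2t$ or $\lceil\log n/\log\log n\rceil$ in place of $t$.
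\end{proof}

\section{Reliable spanners with small stretch}
\label{sec:small}

\subsection{Construction}

This construction does not use covers. As in the clustering of Baswana and Sen \cite{BS07}, and its fault tolerant version by Parter \cite{Par22}, at each level a neighborhood either contains many disjoint structures, which are then merged, or it is cheap to connect to. An adaptive attack may spare only a small, unpredictable part of a structure. We therefore make this choice separately for its small parts.

Fix an integer $k\ge2$, $\thr\in(0,1)$ and $\eps\in(0,1]$. Let $D=\lceil n^{1/k}\rceil$, $K=\lceil32k/\thr\rceil$ and $q_0=c_0=1$, and define
\[
q_{j+1}=Kq_jc_j,\qquad c_{j+1}=2q_{j+1}c_j,\qquad g_j=q_{j+1}D .
\]
Since $q_j\le c_j$, we have $c_{j+1}\le2Kc_j^3$, and hence $q_k\le c_k\le(2K)^{3^k}$.

\paragraph{Fans and flowers.}
A \emph{fan} of level $j$ is a collection of $q_jD^j$ walks, with $j$ steps each, that start at a common \emph{root} and end at distinct points, their \emph{leaves}. A step either follows an edge of the spanner or stays in place. Walks of different fans are regarded as different objects, and each walk is initially \emph{unused}. At the start, every point is the root of one fan of level $0$.

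A \emph{petal} of level $j$ is a set of $D^j$ walks from one fan of level $j$. Petals are \emph{disjoint} if their sets of leaves are disjoint (they may come from the same fan). A \emph{flower} of level $j$ consists of $g_j$ pairwise disjoint petals of level $j$. To \emph{merge} a flower, mark its walks as used, and add a clique on the roots of its petals to the spanner. Then, for each distinct root $v$, create one fan of level $j+1$, by adding an initial step from $v$ to each of the $g_jD^j=q_{j+1}D^{j+1}$ walks of the flower. Since $q_kD^k>n$, all the fans have level at most $k-1$.

\paragraph{The algorithm.}
Process the scales of the pairs of $P$ in increasing order. At scale $r$, for every $z\in P$ and $j<k$, greedily collect a maximal family of disjoint petals of level $j$, made of unused walks and rooted in $\ball(z,r)$. If some family has at least $g_j$ petals, then merge $g_j$ of them, and recompute all the families. Otherwise, the scale ends, and we let $U_j(z,r)$ be the set of leaves of the family of $z$ and $j$. At this moment:
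\begin{enumerate}[label=(F\arabic*),nosep,leftmargin=4em]
\item\label{f:1} $|U_j(z,r)|<g_jD^j$.
\item\label{f:2} In a fan of level $j$ rooted in $\ball(z,r)$, at most $D^j-1$ unused walks end outside $U_j(z,r)$.
\item\label{f:3} Every step of an existing walk has length at most $2r$.
\end{enumerate}
Finally, let $N=\lceil20\thr^{-1}q_kD\ln n\rceil$. For every processed scale $r$, every point $u$ that is light at $r$, and every nonempty set $U_j(u,r)$, connect $u$ to $N$ independent uniform samples from this set. Let $G$ be the resulting graph. Only this last step is random.

\subsection{Analysis}

From now on, we consider only merged flowers and their petals.

\begin{claim}
\label{clm:load}
Every point lies on at most $c_jD^j$ walks of level $j$. In particular, it is the root of at most $c_j$ petals of level $j$.
\end{claim}
\begin{proof}
The second statement follows from the first, since a walk belongs to at most one petal. The first one is clear for $j=0$, so assume it for $j$. A point $x$ is then the root of at most $c_j$ fans of level $j+1$, which contain at most $c_jg_jD^j$ walks. Any other walk of level $j+1$ through $x$ extends a walk of level $j$ through $x$, and each of those has at most $g_j$ extensions. The total is at most $2c_jg_jD^j=c_{j+1}D^{j+1}$.
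\end{proof}

Fix an attack $B$. A walk is \emph{intact} if it avoids $B$. At level $j$, a petal is \emph{good} if it has at least $D^j/(2q_j)$ intact walks, and a flower is \emph{weak} if it has fewer than $4q_jD$ good petals. Let $B'$ be the set of roots of the good petals of the weak flowers.

\begin{claim}
\label{clm:weak}
$|B'|\le\thr|B|/2$.
\end{claim}
\begin{proof}
In a weak flower of level $j$, at least $g_j-4q_jD\ge g_j/2$ petals are not good. So at least $g_jD^j/4$ of its walks meet $B$. By Claim~\ref{clm:load}, there are at most $4c_j|B|/g_j$ such flowers. Together, they have at most
\[
4q_jD\cdot\frac{4c_j|B|}{g_j}=\frac{16|B|}K\le\frac{\thr|B|}{2k}
\]
good petals. Now sum over the levels.
\end{proof}

\begin{claim}
\label{clm:reach}
Let $u,v$ be a pair of scale $r$, with $v\notin B\cup B'$. For some $j<k$, the set $U_j(u,r)$ is nonempty, and at least a $1/(2q_kD)$ fraction of its points are reachable from $v$ by intact walks with $j$ steps, each of length at most $2r$.
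\end{claim}
\begin{proof}
Consider the moment at which scale $r$ ends. Call a fan of level $j$ \emph{live} if it has at least $2D^j-1$ intact walks. The fan of level $0$ at $v$ is live. Take a live fan at $v$ whose level $j$ is maximal.

Suppose that this fan has already contributed a good petal to some flower. As $v\notin B'$, this flower is not weak, so it has at least $4q_jD\cdot D^j/(2q_j)=2D^{j+1}$ intact walks. As $v\notin B$, merging it created a live fan of level $j+1$ at $v$, contradicting the choice of $j$.

The fan has contributed at most $q_j$ petals, and none of them is good. Hence, fewer than $D^j/2$ of its intact walks are used. By \ref{f:2}, the number of its intact walks that end in $U_j(u,r)$ exceeds
\[
(2D^j-1)-D^j/2-(D^j-1)=D^j/2 .
\]
Their leaves are distinct, so the claim follows from \ref{f:1}, \ref{f:3} and $g_j\le q_kD$.
\end{proof}

\begin{theorem}
\label{thm:small}
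Let $(P,\dist)$ be an $n$-point metric space, let $k\ge2$ be an integer, and let $\thr\in(0,1)$ and $\eps\in(0,1]$. With probability at least $1-n^{-2}$, the graph $G$ is a $\thr$-reliable $(1+\eps)(4k-3)$-spanner, in which this stretch is attained by paths with at most $k$ edges. The size of $G$ is at most
\[
(k/\thr)^{\Of(3^k)}\,\eps^{-1}n^{1+1/k}\log^3n .
\]
For fixed $k$, the construction takes time polynomial in $n$, $1/\thr$ and $1/\eps$.
\end{theorem}
\begin{proof}
By Claim~\ref{clm:load}, the cliques have at most $n\sum_{j<k}c_jg_j\le nc_kD$ edges. By Lemma~\ref{lem:light}, there are $\Of(nkN\eps^{-1}\log^2n)$ random edges. There are at most $n^2$ processed scales, and at most $n\sum_{j<k}c_jD^j$ walks, and every merge uses up some walks. This gives the bounds on the size and the running time.

Fix $B$, and observe that $B'$ does not depend on the random samples. Consider a pair $u,v\notin B\cup B'$ of scale $r$, named so that $u$ is light at $r$. Let $j$ be as in Claim~\ref{clm:reach}. The pair \emph{fails} if no sample of $u$ from $U_j(u,r)$ is among the reachable points of that claim. This has probability at most $\exp(-N/(2q_kD))\le n^{-10/\thr}$. If the pair does not fail, then some sample $w$ is joined to $v$ by an intact walk of length at most $2jr$, and $\dist(u,w)\le r+2jr$. We get a path in $G\setminus B$ with at most $j+1\le k$ edges, of length at most
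\[
(4j+1)r\le(4k-3)(1+\eps)\,\dist(u,v).
\]

Disjoint pairs fail independently, as they use the samples of different points. For $0\le b\le n$, let $a=\lfloor\thr b/4\rfloor+1$. There are at most $n^{b+2a}\le n^{6a/\thr}$ ways to choose an attack of size $b$ and $a$ disjoint pairs. For each choice, all the pairs fail with probability at most $n^{-10a/\thr}$. So, with probability at least $1-(n+1)n^{-4}\ge1-n^{-2}$, no attack $B$ has more than $\thr|B|/4$ disjoint failing pairs. In this case, let $B^+$ consist of $B$, $B'$, and the points of a maximal matching of failing pairs. No pair outside $B^+$ fails, and $|B^+|\le(1+\thr)|B|$ by Claim~\ref{clm:weak}.
\end{proof}

\begin{corollary}
\label{cor:uniform}
For every $k\ge2$, the uniform metric on $n$ points has a $\thr$-reliable $k$-spanner with at most $(k/\thr)^{\Of(3^k)}n^{1+1/k}\log n$ edges.
\end{corollary}
\begin{proof}
A path with at most $k$ edges has stretch at most $k$. Only one scale is processed, so there are at most $nkN$ random edges.
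\end{proof}

\subsection{A lower bound}

Behrend \cite{Beh46} proved that for every $N$, there is a set $S\subseteq[N]=\{1,\dots,N\}$, of size at least $N\cdot2^{-\Of(\sqrt{\log N})}$, with no nontrivial three-term arithmetic progression. We use the graph that Ruzsa and Szemer\'edi \cite{RS78} built from such a set.

\begin{theorem}
\label{thm:lower}
For every $n$ divisible by $5$, there are an $n$-point metric space and a value $\thr\ge2^{-\Of(\sqrt{\log n})}$, such that the following holds for every integer $\ell\ge1$. Any $\thr$-reliable spanner of this space, with stretch less than $2\ell+3$, has at least $n^{1+1/\ell}\,2^{-\Of(\sqrt{\log n})}$ edges.
\end{theorem}
\begin{proof}
Let $N=n/5$, let $S$ be as above, and put $\thr=|S|/(4n)$. Let $P$ be the disjoint union of a left side $[2N]$ and a right side $[3N]$. For $x\in[N]$, define a matching between the two sides by
\[
M_x=\{(x+a,\,x+2a):a\in S\},
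\]
and let $\Gamma$ be the union of these matchings. An edge $(y,z)$ belongs only to $M_{2y-z}$. So $\Gamma$ has $N|S|$ edges, and its degrees are at most $|S|$. Each $M_x$ is an induced subgraph of $\Gamma$. Indeed, if $(x+a,x+2b)$ is an edge, with $a,b\in S$, then $2b-a\in S$, which forces $a=b$.

Give distance $1$ to the edges of $\Gamma$, distance $2$ to distinct points on the same side, and distance $3$ to all the other pairs. This is a metric, since two consecutive edges of $\Gamma$ return to the same side.

Let $G$ be a spanner as in the statement, with $m$ edges. Let $X$ be the set of its vertices of degree larger than $\Delta=8m/N$. Then $|X|\le N/4$, so at most $N|S|/4$ edges of $\Gamma$ meet $X$. Let the attack $B_x$ consist of $X$ and all the points not matched by $M_x$. We have $|B_x^+\setminus B_x|\le\thr n=|S|/4$. Say that an edge of $M_x$ \emph{survives} if it avoids $B_x^+$. Summing over $x$, at least $N|S|/2$ edges survive.

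Consider a surviving edge $(u,v)\in M_x$, and a shortest path from $u$ to $v$ in $G\setminus B_x$. Its length is an odd integer, and thus at most $2\ell+1$. Since $M_x$ is induced, all the unit edges of the path belong to $M_x$. There are two cases.
\begin{enumerate}[label=(\roman*),nosep]
\item The path has no unit edge. Then it has at most $\ell$ edges, and we record all of it.
\item The path has a unit edge. We record its prefix, up to and including the first such edge. This prefix also has at most $\ell$ edges. Otherwise, it has length at least $2\ell+1$, so it is the whole path. Its last edge is then the edge of $M_x$ at $v$, and the path visits $u$ twice.
\end{enumerate}
The record determines the pair. It starts at $u$. If its last edge is not a unit edge, then it ends at $v$. Otherwise, its last edge determines $x$, and $v$ is the partner of $u$ in $M_x$.

Each record is a walk in $G\setminus X$ that starts on the left side, and has between $1$ and $\ell$ edges. Hence $\Delta\ge1$, and
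\[
N|S|/2\le2N\ell\Delta^\ell .
\]
As $(4\ell)^{1/\ell}\le4$, we conclude that $m=N\Delta/8\ge N|S|^{1/\ell}/32$.
\end{proof}

\begin{corollary}
\label{cor:threshold}
Fix $k\ge2$. Let $t_k$ be the infimum of all $t$, such that every $n$-point metric has, for every $\thr\in(0,1)$, a $\thr$-reliable $t$-spanner with $\thr^{-\Of(1)}n^{1+1/k+o(1)}$ edges. Then $2k+1\le t_k\le4k-3$. In particular, $t_2=5$.
\end{corollary}
\begin{proof}
The upper bound is Theorem~\ref{thm:small}. By Theorem~\ref{thm:lower}, with $\ell=k-1$, stretch below $2k+1$ requires $n^{1+1/(k-1)-o(1)}$ edges, for some $\thr=n^{-o(1)}$.
\end{proof}

\section{Concluding remarks and open problems}

\paragraph{The constant in the stretch.}
We have not determined $t_k$ for $k\ge3$. The first open case is $7\le t_3\le9$. Also, Theorem~\ref{thm:lower} needs $\thr$ to tend to zero, so it does not rule out stretch $2k-1$ for constant $\thr$.

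\paragraph{The dependence on the reliability.}
The $\Of(t^2)$-spanner of \cite{HMO23} has size linear in $1/\thr$, while Theorem~\ref{thm:main} has an extra factor of $\thr^{-\eps}$. For $\thr\ge n^{-1/t}$, this factor is absorbed by adjusting the constant in the stretch. We do not know whether it can be removed for smaller $\thr$. It would also be interesting to reduce the factor $(k/\thr)^{\Of(3^k)}$ in Theorem~\ref{thm:small}.

\paragraph{Explicit constructions.}
Is there a polynomial time algorithm that achieves the bounds of Theorem~\ref{thm:main} for all $t$? The obstacle is finding the clusters of Lemma~\ref{lem:extract}. Derandomizing either construction is open as well.

\end{document}
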